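\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Radial symmetry with arbitrary absorption]
{Radial Symmetry of Entire Solutions for Semilinear Elliptic Equations with Arbitrary Absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35B06, 35B40; Secondary 35J61, 35B08}
\keywords{Entire large solution; radial symmetry; oscillating nonlinearity; isolated singularity}

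\begin{abstract}
We prove that every positive solution of $\Delta u=\rho(x)f(u)$ in $\R^D$ is radial, provided that $\rho$ is radially decreasing and $|x|^2\rho$ is nonincreasing near infinity. Here $f\ge0$ is an arbitrary locally Lipschitz function, and nothing is assumed about $u$ at infinity. This answers a question of Dupaigne, Ghergu, Goubet and Warnault. The exponent $2$ cannot be lowered, even if $f$ is increasing and comparable to a superlinear power. The method also shows that, near an isolated singularity, a positive solution of $\Delta u=f(u)$ is radial up to a bounded error, for every continuous $f$ that is nonnegative near infinity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the classical solutions of
\begin{equation}\label{els}
\Delta u=\rho(x)f(u),\quad u>0\qquad\text{in $\R^D$ $(D\ge2)$,}
\end{equation}
where the weight $\rho$ is positive and continuous. A solution that tends to $+\infty$ at infinity is called an {\it entire large solution} (ELS).

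For $f(u)=u^{\frac{D+2}{D-2}}$, the solutions describe the conformal metrics with a given negative scalar curvature, and the problem of finding all of them goes back to W.-M. Ni \cite{ni} and K.-S. Cheng and W.-M. Ni \cite{cn}. Other powers occur in the theory of superprocesses \cite{ep}. When $\rho$ is radial, the central question is whether all solutions are radial, since their classification then reduces to an ODE.

For the Dirichlet problem in a ball, the symmetry theorem of B. Gidas, W.-M. Ni and L. Nirenberg \cite{gnn} puts no restriction on the way $f$ oscillates. In the whole space, the moving plane method needs a maximum principle near infinity. This is usually drawn from monotonicity of $f$ or from a prescribed behavior of $u$, see Y. Li and W.-M. Ni \cite{ln}. For ELS, S. Taliaferro \cite{t1,t2} obtained symmetry under superlinearity assumptions; see also \cite{km}. A similar difficulty arises for solutions that blow up on a sphere, where A. Porretta and L. V\'eron \cite{pv} assume that $f$ is eventually convex, and O. Costin and L. Dupaigne \cite{cd} that $f'$ is bounded below.

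L. Dupaigne, M. Ghergu, O. Goubet and G. Warnault \cite{dggw} put forward the view that, for a decaying weight, the Keller--Osserman condition
$$
\int^{+\infty}\frac{ds}{\sqrt{F(s)}}<+\infty,\qquad F'=f,\eqno(KO)
$$
should be enough to classify all solutions, with no monotonicity of $f$. They proved that ELS exist in this generality, and that any two of them differ by $o(1)$ if $\rho=|x|^{-\alpha}$ near infinity, $\alpha>2$. Two parts of the classification remained open. To show that unbounded solutions are ELS, they needed $f(u)/u$ to be eventually nondecreasing and to obey a further bound. To obtain radial symmetry, they needed $f$ to be nondecreasing near the limit of $u$. They asked \cite[Remark 2.14]{dggw} whether symmetry persists for oscillating nonlinearities such as $u^2(1+\cos u)$.

We settle both parts. It turns out that even $(KO)$ is not needed, and that the decisive condition bears on the weight. Our structural assumptions are the following.
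\begin{itemize}
\item For exact symmetry, $f:[0,\infty)\to[0,\infty)$ is locally Lipschitz. For asymptotic statements we only require that
$$
f\in C[0,\infty)\quad\text{and}\quad f(s)\ge0\ \text{ for all large $s$.}\eqno(P)
$$
\item Given $\alpha\in\R$, we say that $\rho$ satisfies $(M_\alpha)$ if
$$
\rho=\rho(r)\ \text{ and }\ r^\alpha\rho(r)\text{ is nonincreasing, for large $r=|x|$.}\eqno(M_\alpha)
$$
The critical condition is $(M_2)$. It says that large spheres do not expand in the metric $\rho\,dx^2$.
\end{itemize}

\section{Main results}

We start with the symmetry theorem.

\begin{theorem}\label{tsym}{\rm (All solutions are radial)}
Let $D\ge2$ and let $f:[0,\infty)\to[0,\infty)$ be locally Lipschitz. Let $\rho$ be radial and decreasing, and satisfy $(M_2)$. Then every solution of \eqref{els} is radially symmetric about the origin.
\end{theorem}

\begin{remark}\label{rsym}
If $f$ does not vanish identically on any interval, it is enough that $\rho$ be nonincreasing. In particular, the question of \cite{dggw} has a positive answer.
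\end{remark}

The exponent $2$ is optimal. This is so even for increasing nonlinearities that satisfy $(KO)$ and weights with $\int^\infty r\rho\,dr<\infty$, which is the framework of \cite{dggw}. We write $\jx=(1+|x|^2)^{1/2}$.

\begin{theorem}\label{tbreak}{\rm (Symmetry breaking)}
Let $D\ge2$, $0<\alpha<2$ and $p>1$. There exist a smooth increasing function $f$, with $f(0)=0$ and $f(s)\asymp s^p$ for $s\ge1$, and a smooth radial weight $\rho$, with
$$
\jx^\alpha\rho\ \text{ nonincreasing in $|x|$},\qquad \rho\asymp\jx^{-A}\ \text{ for some $A>2$},
$$
such that \eqref{els} has an ELS that is not radial about any point.
\end{theorem}

The next three results concern infinity only. An {\it exterior solution} is a positive $C^2$ function that satisfies $\Delta u=\rho f(u)$ on some set $\{|x|\ge R\}$.

\begin{theorem}\label{tlarge}{\rm (Unbounded solutions are large)}
Assume $(P)$, and let $\rho$ be comparable near infinity to a weight that satisfies $(M_2)$. Then every unbounded exterior solution tends to $+\infty$ at infinity.
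\end{theorem}

This removes all the growth and monotonicity assumptions on $f$ from \cite[Theorem 2.7]{dggw}. The following statement is the main step towards Theorem \ref{tsym}.

\begin{theorem}\label{tround}{\rm (Level sets become round)}
Assume $(P)$ and $(M_2)$, and let $u$ be an unbounded exterior solution. Then
$$
\lim_{s\to+\infty}\frac{\max\{|x|:u(x)=s\}}{\min\{|x|:u(x)=s\}}=1 .
$$
\end{theorem}

Above the critical exponent, all unbounded solutions behave in the same way.

\begin{theorem}\label{tuniq}{\rm (Asymptotic uniqueness)}
Let $D\ge3$. Assume $(P)$, and $(M_\alpha)$ for some $\alpha>2$. Then any two unbounded exterior solutions satisfy $u_1(x)-u_2(x)\to0$ as $|x|\to\infty$.
\end{theorem}

\begin{remark}
For ELS, and for exact powers or certain perturbations of $|x|^{2-2D}$, this is proved under $(KO)$ in \cite[Theorems 2.11 and 2.15]{dggw}. The statement fails for $\alpha=2$: take $\rho=\jx^{-2}$, $f(u)=u$ and the multiples of a radial solution. So Theorems \ref{tsym} and \ref{tround} cover situations in which radial solutions are not asymptotic to one another.
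\end{remark}

By \cite[Theorem 2.1]{dggw}, if $D\ge3$, if $f\in C^1$ satisfies $f(0)=0$, $f>0$ on $(0,\infty)$ and $(KO)$, and if $\rho\in C^1$ is radial with $\int^\infty r\rho\,dr<\infty$, then every $\beta\in(0,\infty]$ is the limit at infinity of a solution of \eqref{els}. Together with Theorems \ref{tsym} and \ref{tuniq}, this gives the expected classification.

\begin{cor}
Under these assumptions, suppose also that $\rho$ is nonincreasing and satisfies $(M_\alpha)$ for some $\alpha>2$. Then every solution of \eqref{els} is radial and increases to a limit $\beta\in(0,\infty]$. Every such $\beta$ occurs, and the difference of two solutions with the same $\beta$ tends to zero.
\end{cor}

Our method does not distinguish between infinity and a finite point. Let $\Phi(x)=|x|^{2-D}$ if $D\ge3$, and $\Phi(x)=\log(1/|x|)$ if $D=2$.

\begin{theorem}\label{tsing}{\rm (Isolated singularities are radial)}
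Assume $(P)$, and let $u>0$ solve $\Delta u=f(u)$ in $B_1\setminus\{0\}\subset\R^D$. If $u$ is unbounded near $0$, then $u(x)/\Phi(x)$ has a limit $\gamma\in(0,\infty]$ as $x\to0$, and
$$
\osc_{\partial B_r}u=O(1)\qquad\text{as $r\to0$.}
$$
If $\gamma=\infty$ or $D=2$, the oscillation tends to zero.
\end{theorem}

\begin{remark}
Isolated singularities were classified by L. V\'eron \cite{v} for powers, and by F. C\^{\i}rstea and Y. Du \cite{cdu} for regularly varying $f$. For nondecreasing $f$, see \cite{vv,rv}. Theorem \ref{tsing} is a counterpart, for absorption, of the asymptotic symmetry theorem of L. Caffarelli, B. Gidas and J. Spruck \cite{cgs}.
\end{remark}

Let us describe the method. We compare $u$ with its own spherical maximum $M$. Since the weight is monotone, the absorption that $u$ undergoes at a given level is largest where that level is first reached, and there it is controlled by the derivatives of $M$. All our estimates rest on this observation, and none of the asymptotic ones for unbounded solutions involves $f'$. A Harnack inequality shows that level sets have bounded logarithmic width. Barriers built from $M$, and placed by means of a combinatorial lemma of T. Brown \cite{brown}, show that the width tends to zero. We then select a single level set on which the gradient can be controlled. It is star-shaped, and this allows us to prove the missing maximum principle at infinity by sliding with dilations.

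Several tools are borrowed. The integral form of Proposition \ref{pharnack}(i) is that of the Harnack inequality of V. Julin \cite{julin} for nondecreasing $f$ (see also \cite{ss}), and Lemma \ref{lfat} is an iteration of Krylov--Safonov type. The local estimates use the doubling of variables of H. Ishii and P.-L. Lions \cite{il} and, as in \cite{is}, inequalities that hold only where the gradient is large. The sliding method is due to H. Berestycki and L. Nirenberg \cite{bn}. The plan of proving radial monotonicity before moving planes follows \cite{pv}, and the use of the level as independent variable comes from \cite{cd,dggw}.

Sections \ref{slarge}, \ref{sround} and \ref{ssym} prove Theorems \ref{tlarge}, \ref{tround} and \ref{tsym}, in this order. Section \ref{suniq} proves Theorems \ref{tuniq} and \ref{tsing}, and Section \ref{sbreak} proves Theorem \ref{tbreak}. Four local lemmas are stated and proved in the Appendix.

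\section{Unbounded solutions are large}\label{slarge}

\subsection{The spherical maximum}
We treat infinity and an isolated singularity together. Put $t=\log|x|$, $b=D-2$ in the first case, and $t=-\log|x|$, $b=2-D$ in the second. With $\theta=x/|x|\in S:=S^{D-1}$, we have
$$
L:=|x|^2\Delta=\partial_t^2+b\,\partial_t+\Delta_S .
$$
We write $b_\pm=\max(\pm b,0)$. A dilation of $x$ is a translation of $t$, and we use such translations freely. Thus $u>0$ solves
\begin{equation}\label{cyl}
Lu=h(t,\theta)f(u),\qquad c_0\,a(t)\le h\le a(t)\qquad\text{for $t\ge0$},
\end{equation}
where $c_0\in(0,1]$ and $a$ is positive, continuous and nonincreasing. We have $c_0=1$ except in Theorem \ref{tlarge}. In Theorem \ref{tsing}, $a$ is a multiple of $e^{-2t}$. There are two cases to consider:
\begin{itemize}
\item[(U)] $f$ satisfies $(P)$ and $u$ is unbounded as $t\to\infty$;
\item[(B)] $u$ is a bounded nonconstant solution in the setting of Theorem \ref{tsym}.
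\end{itemize}

Let $M(t)=\max_Su(t,\cdot)$ and $m(t)=\min_Su(t,\cdot)$. Locally, $M$ is semiconvex and $m$ is semiconcave. We denote by $M'$ and $m'$ their right derivatives, which are right-continuous and locally of bounded variation. If $M$ is twice differentiable at $t$ and $u(t,\theta)=M(t)$, then $M'=u_t$, $M''\ge u_{tt}$ and $\Delta_Su\le0$ at this point. The singular part of $M''$ is nonnegative. Hence, on any interval where $f(M)\ge0$,
\begin{equation}\label{subM}
M''+bM'\ge c_0\,a(t)f(M)\qquad\text{in the sense of measures.}
\end{equation}
There is a point $t_0$ with $M'(t_0)>0$ and $f\ge0$ on $[M(t_0),\infty)$. This is clear in case (U), and follows from the strong maximum principle in case (B). By \eqref{subM}, after a translation,
\begin{equation}\label{flux}
M'>0\quad\text{and}\quad e^{bt}M'\text{ is nondecreasing}
\end{equation}
on $[0,\infty)$. We note that \eqref{flux} implies
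\begin{equation}\label{incr}
M(t')-M(t)\le e^{|b|}(t'-t)M'(t')\qquad\text{for }t\le t'\le t+1 .
\end{equation}

Let $\beta=\lim_{t\to\infty}M(t)\le\infty$. Let $t_M$ be the inverse of $M$, extended by $0$ on $[0,M(0)]$, and set
$$
g(s)=a(t_M(s))\max(f(s),0),\qquad 0\le s<\beta .
$$
Since $t_M(u(t,\theta))\le t$ and $a$ is nonincreasing, we have
\begin{equation}\label{key}
Lu\le g(u),\qquad M''+bM'\ge c_0\,g(M).
\end{equation}
Fix $\tau\ge0$. On $[\tau,\infty)$, the function $Q=M'+b_+(M-M(\tau))$ satisfies $Q\ge M'$ and $dQ\ge c_0g(M)\,dt$. Therefore $d(Q^2)\ge2c_0g(M)M'dt$, and
\begin{equation}\label{energy}
2c_0\int_{M(\tau)}^{M(t)}g\le\Big(M'(t)+b_+\big(M(t)-M(\tau)\big)\Big)^2\qquad\text{for $t\ge\tau$.}
\end{equation}

\subsection{Harnack inequalities}
We shall need estimates for $u-M(\tau)$ as well as for $u$, so we isolate the properties that are used.

\begin{de}
Let $I$ be an open interval and $\Lambda\ge1$. Let $u$ be a positive $C^2$ function on $\{t\in I\}$, with spherical maximum $M$. Let $g\ge0$ be continuous on $[0,\sup_I M)$, and put $G(s)=\int_0^sg$. The pair $(u,g)$ is {\it $\Lambda$-admissible on $I$} if \eqref{flux} holds on $I$ and
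\begin{equation}\label{adm}
-\inf_IM\le Lu\le g(u),\qquad \sqrt{G(M)}\le\Lambda(M'+M)\qquad\text{for $t\in I$.}
\end{equation}
\end{de}

In this subsection, constants depend only on $D$ and $\Lambda$. Balls are Euclidean and closed, and $K=5D$.

\begin{lemma}\label{lfat}
There is $c\in(0,1/100)$ with the following property. If $(u,g)$ is $\Lambda$-admissible on $(-\ell,\ell)$, where $0<\ell\le1$, then $u>M(0)/2$ on some ball $B(x,c\ell)$ with $0\le t(x)\le\ell/4$.
\end{lemma}

\begin{proof}
On the shell $|t|<\ell$ we have $-9\inf M\le\Delta u\le9g(u)$. Also, if $|t(x)|\le1/2$ and $|y-x|\le1/10$, then $|t(y)-t(x)|\le2|y-x|$.

\step1 Let $0\le t\le\ell/4$ and $r\le\ell/(144K\Lambda)$, and let $x_t$ be a point of the sphere $\{t(x)=t\}$ where $u=M(t)$. If $u(y)\le M(t)/2$ for some $y\in B(x_t,r)$, then
\begin{equation}\label{growth}
M'(t')\ge c_1\frac{M(t')}r,\qquad\text{where }t'=t+16Kr .
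\end{equation}

Indeed, put $R=8Kr\le\ell/(18\Lambda)$ and $N=M(t')$, so that $u\le N$ on $B(x_t,R)$. If $N\ge2M(t)$, then \eqref{growth} follows from \eqref{incr}. Otherwise Lemma \ref{Alip}, with $9g$ in place of $g$ and $\kappa=N/R$, gives
$$
\frac N4\le u(x_t)-u(y)\le\frac N8+\frac{9R^2G(N)}N .
$$
So $\sqrt{G(N)}\ge N/(9R)$, and \eqref{adm} yields $M'(t')\ge N/(18\Lambda R)$.

\step2 Iteration. Let $A>16K$ be chosen below, and take $c\le1/(144K\Lambda)$ such that $2Ac\le1/4$. Set
$$
r_k=2^{-k}c\ell,\qquad t_0=0,\qquad t_{k+1}=t_k+Ar_k,
$$
so that $t_k\to t_\infty\le\ell/4$. Suppose that the lemma fails. We claim that for all $k$,
\begin{equation}\label{Hk}
\min_{B(x,r_k)}u\le M(t_k)/2\qquad\text{whenever }0\le t(x)\le\ell/4 .
\end{equation}
For $k=0$ this is our assumption. Suppose that it holds for some $k$. Step 1 applies with $r=r_k$ to every $t\in[t_k,t_{k+1}]$. Together with \eqref{adm}, it gives
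$$
3\sqrt{G(M)}+M/r_k\le C_1M'\qquad\text{on }[t_k+16Kr_k,\,t_{k+1}],
$$
where $C_1$ does not depend on $A$. If \eqref{Hk} fails for $k+1$ at a point $x$, then Lemma \ref{Adouble}, with center $x$ and radius $r_{k+1}$, yields
\begin{align*}
(D+1)r_k&\ge\int_{M(t_k)/2}^{M(t_{k+1})/2}\frac{d\xi}{3\sqrt{G(\xi)}+2\xi/r_k}\\
&\ge\frac12\int_{t_k}^{t_{k+1}}\frac{M'\,dt}{3\sqrt{G(M)}+M/r_k}\ge\frac{A-16K}{2C_1}\,r_k .
\end{align*}
This is false for $A=16K+3C_1(D+1)$, which proves \eqref{Hk}. Taking $x=x_{t_\infty}$ and letting $k\to\infty$, we get $M(t_\infty)\le M(t_\infty)/2$, a contradiction.
\end{proof}

\begin{proposition}\label{pharnack}
Let $(u,g)$ be $\Lambda$-admissible on $(t-1,\infty)$, let $m$ be the spherical minimum of $u$, and let $\Psi$ be an antiderivative of $1/(\sqrt{G(s)}+s)$. There are constants $C$ and $T$ such that:
\begin{enumerate}
\item[(i)] $\Psi(M(t))-\Psi(m(t))\le C$;
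\item[(ii)] if $Lu\ge0$, then $M(t)\le2\max_{[t,t+T]}m$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We may take $t=0$. Let $B(x_0,c)$ be the ball given by Lemma \ref{lfat} with $\ell=1$. Join $x_0$ to a minimum point of $u$ on the unit sphere by a bounded number of points $x_i\in\{0\le t\le1/4\}$ with $|x_{i+1}-x_i|\le c$. Let $s_i$ be the minimum of $u$ on $B(x_i,c)$. Since $B(x_{i+1},c)\subset B(x_i,2c)$, Lemma \ref{Adouble} gives $\Psi(s_i)-\Psi(s_{i+1})\le2(D+1)$. Moreover $\Psi(M(0))-\Psi(s_0)\le\log2$. We add up these inequalities.

(ii) We first show that, for $t'\ge t$,
\begin{equation}\label{unit}
m(t')\le M(t')/2\quad\Longrightarrow\quad M'(t'+1)\ge c_2M(t'+1).
\end{equation}
Take $t'=0$, put $N=M(1)$, and let $|y|=1$ with $u(y)\le N/2$. We may assume that $M'(1)\le N$, and then $G(N)\le4\Lambda^2N^2$. For $|x-y|\le1/20$, Lemma \ref{Alip} on $B(x,1/10)$, with $9g$ and $\kappa=24\Lambda N$, gives
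$$
u(x)\le N/2+24K\Lambda N|x-y|+N/16 .
$$
So $N-u\ge N/4$ on a ball of fixed radius centered at $y$. The function $N-u$ is nonnegative and superharmonic in the shell $|t|<1$. Comparing it with the capacitary potential of this ball in the shell, we get $N-M(0)\ge c_3N$. Now \eqref{unit} follows from \eqref{incr}.

Next, \eqref{adm} implies that, almost everywhere,
\begin{equation}\label{dPsi}
\frac d{dt}\Psi(M)\ge\frac1{\Lambda+1}\,\frac{M'}{M'+M}.
\end{equation}
Suppose that $m\le M(t)/2$ on $[t,t+T]$. By \eqref{unit} and \eqref{dPsi},
$$
\Psi(M(t+T))-\Psi(m(t+T))\ge\Psi(M(t+T))-\Psi(M(t+1))\ge c_4(T-1).
$$
For $T$ large, this contradicts (i) at time $t+T$.
\end{proof}

\subsection{Proof of Theorem \ref{tlarge}}\label{sslarge}
We show that $m\to\infty$ for any solution of \eqref{cyl} in case (U). Since $f$ is bounded below, so is $Lu$. By \eqref{key}, by \eqref{energy} with $\tau=0$, and since $M\to\infty$, the pair $(u,g)$ is $\Lambda$-admissible on some half-line, for some $\Lambda$. By Proposition \ref{pharnack}(i), it suffices to prove that $\Psi(M(t))\to\infty$.

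If this fails, then $k=M'/(M'+M)$ is integrable, by \eqref{dPsi}. By \eqref{flux} and \eqref{incr}, we have $1/k(t')\le C/k(t)$ for $t\le t'\le t+1$. So $k\to0$. Hence $M'/M\le2k$ for large $t$, and $M$ is bounded. This is a contradiction. \qed

\section{Level sets become round}\label{sround}

From now on $c_0=1$, so that $Lu=a(t)f(u)$. In case (U) we know that $m\to\infty$, so after a translation we may assume in both cases that $f(u)\ge0$ for $t\ge0$. By \eqref{key} and \eqref{energy},
\begin{equation}\label{shift}
\begin{gathered}
\big(u-M(\tau),\,g(\cdot+M(\tau))\big)\text{ is $(1+|b|)$-admissible}\\
\text{on every open interval where }m>M(\tau).
\end{gathered}
\end{equation}

In case (B), we claim that for large $t$,
\begin{equation}\label{linH}
\beta-m(t)\le C\big(\beta-M(t)\big).
\end{equation}
Indeed, $w=\beta-u>0$ solves $-Lw=c(x)w+a(t)f(\beta)$ with $c$ bounded, because $f$ is Lipschitz on $[0,\beta]$. The linear Harnack inequality \cite[Theorems 8.17 and 8.18]{gt} gives
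$$
\beta-m(t)\le C\big(\beta-M(t)+a(t-1)f(\beta)\big).
$$
For large $t$ we have $f(M)\ge f(\beta)/2$ on $[t-2,t-1]$. Then \eqref{subM} gives $M'\ge c\,a(t-1)f(\beta)$ on $[t,t+1]$, so that $\beta-M(t)\ge c\,a(t-1)f(\beta)$. This proves \eqref{linH}.

Thus $m\to\beta$ in both cases. For large $t$ we have $u>M(0)$, and we define
$$
v=t_M(u)\le t,\qquad\omega(t)=\max_S\big(t-v(t,\cdot)\big)\ge0 .
$$
These functions are continuous, and $m(t)=M(t-\omega(t))$. Theorem \ref{tround} is contained in the following statement.

\begin{proposition}\label{pround}
The function $\omega$ is nonincreasing for large $t$ and tends to zero.
\end{proposition}

We first derive a differential inequality for $v$ in which $f$ does not appear. In this section, $\nabla$ is the gradient on the cylinder $\R\times S$.

\begin{lemma}\label{ltouch}
Let $\chi\in C^2$. The function $v-t-\chi$ has no local minimum at a point where
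\begin{equation}\label{test}
2\chi_t+|\nabla\chi|^2\ge0\qquad\text{and}\qquad\chi_{tt}+\Delta_S\chi-b\chi_t-b|\nabla\chi|^2>0 .
\end{equation}
\end{lemma}

\begin{proof}
Otherwise $z=t+\chi+\text{const}$ touches $v$ from below at a point $x_*$, and \eqref{test} says that $|\nabla z|\ge1$ and $Lz>b|\nabla z|^2$ there. Let $\tau=v(x_*)>0$. Choose $\theta_*$ with $u(\tau,\theta_*)=M(\tau)$, and put $U=u(\cdot,\theta_*)$. Since $U$ touches $M$ from below at $\tau$, we have $U'(\tau)>0$ by \eqref{flux}. Since $\Delta_Su(\tau,\theta_*)\le0$, we also have $U''+bU'\ge a(\tau)f(U)$ at $\tau$.

Near $x_*$ we have $u=M(v)\ge M(z)\ge U(z)$, with equality at $x_*$. Hence, at that point,
$$
a(t)f(u)=Lu\ge U'Lz+U''|\nabla z|^2\ge U'\big(Lz-b|\nabla z|^2\big)+a(\tau)f(u)|\nabla z|^2 .
$$
This is impossible, because $a(t)\le a(\tau)$ and $f(u)\ge0$.
\end{proof}

\subsection{Proof of Proposition \ref{pround} and Theorem \ref{tround}}
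There are three steps.

\step1 $\omega$ is monotone for large $t$.

Let $A=|b|+1$. On a given compact interval $[t_1,t_2]$, the function $\chi=\eps e^{At}$ satisfies \eqref{test} for small $\eps>0$. So $\omega+\chi$ has no interior maximum. Letting $\eps\to0$, we get $\omega\le\max\{\omega(t_1),\omega(t_2)\}$ on $[t_1,t_2]$. A function with this property on every interval is eventually monotone. Let $W\in[0,\infty]$ be the limit of $\omega$. It remains to show that $W=0$.

\step2 $W<\infty$.

Suppose that $W=\infty$, so that $\omega$ is eventually nondecreasing. For large $\tau$, let $t_1\ge\tau$ be the last time at which $m=M(\tau)$. Then $t_1-\tau=\omega(t_1)\to\infty$ as $\tau\to\infty$, and
$$
M(\tau)<m(t)\le M(\tau+t-t_1)\qquad\text{for }t>t_1 .
$$
In view of \eqref{shift}, we may apply Proposition \ref{pharnack}(ii) to $u-M(\tau)$ at time $t_1+1$. With $T'=T+1$, we obtain for all large $\tau$
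$$
M(\tau+3T')-M(\tau)\le M(t_1+1)-M(\tau)\le2\big(M(\tau+T')-M(\tau)\big).
$$
The positive numbers $d_j=M(\tau+(j+1)T')-M(\tau+jT')$ therefore satisfy $d_{j+1}+d_{j+2}\le d_j$. So they decrease, and $d_{j+2}\le d_j/2$. Hence $\beta<\infty$, which is a contradiction in case (U). In case (B), summation gives
$$
\beta-M(\tau+2T')\le\tfrac12\big(\beta-M(\tau)\big)\qquad\text{for all large $\tau$.}
$$
On the other hand, \eqref{linH} reads $\beta-M(t-\omega(t))\le C(\beta-M(t))$, and $t-\omega(t)\to\infty$. So $\omega$ is bounded, which is again a contradiction.

\step3 $W=0$.

Suppose that $0<W<\infty$, and let $\varphi=v-t+W$. Then
\begin{equation}\label{minphi}
\min_S\varphi(t,\cdot)=W-\omega(t)\to0 .
\end{equation}
We bound $\varphi$ from below on small caps, then on long tubes, and finally on whole spheres.

\smallskip
{\it Caps.} By \eqref{flux}, there is $\eta\in(0,1)$, depending only on $W$ and $b$, such that
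$$
M(\tau+4\eta)-M(\tau)\le\tfrac12\big(M(\tau+W)-M(\tau)\big)\qquad\text{for all $\tau\ge0$.}
$$
Let $j$ be a large integer and $\tau=j-W-2\eta$. For $|t-j|<\eta$ we have $\omega(t)\le W+\eta$, hence $m(t)>M(\tau)$. By \eqref{shift}, Lemma \ref{lfat} applies to $u-M(\tau)$ on $(j-\eta,j+\eta)$. It provides $t_j\in[j,j+\eta/4]$ and a spherical cap, of radius independent of $j$, on which
$$
u(t_j,\cdot)-M(\tau)>\tfrac12\big(M(j)-M(\tau)\big)\ge M(\tau+4\eta)-M(\tau).
$$
So $\varphi(t_j,\cdot)>\eta$ on this cap.

There is a finite family of open caps such that each of the above caps contains the closure of one of them. Color $j$ accordingly. Brown's lemma \cite{brown} states that, in any finite coloring of the positive integers, there are a color and an integer $n$ such that this color contains arbitrarily long increasing sequences with gaps at most $n$. Let $E$ be the cap of this color. Discarding the first half of each sequence, we may take the sequences arbitrarily far out.

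\smallskip
{\it Tubes.} Let $Y$ be the first Dirichlet eigenfunction of $E$, with $\max Y=1$ and eigenvalue $\mu$. Let $E'$ be an open cap on which $Y\ge1/2$. Choose $A>0$ with $A^2-bA-\mu\ge1$, and put $\vartheta=e^{-A(n+1)}/4$. For $j$ of the chosen color, consider
$$
\chi=\eps_1e^{A(t-t_j)}Y(\theta)\quad\text{on}\quad O=\big\{t<t_j,\ \theta\in E,\ e^{A(t-t_j)}Y(\theta)>\vartheta\big\}.
$$
In $O$ we have $\chi_t>0$, and the second expression in \eqref{test} is at least $\eps_1\vartheta-C\eps_1^2$. Fix $\eps_1\in(0,\eta)$, independent of $j$, such that this is positive. By Lemma \ref{ltouch}, the minimum of $\varphi-\chi$ on the compact set $\overline O$ is attained on $\partial O$. Where $t=t_j$ we have $\varphi-\chi\ge0$. On the rest of $\partial O$ we have $\varphi-\chi\ge-\eps_1\vartheta-o(1)$ as $j\to\infty$, by \eqref{minphi}. Since $\chi\ge2\eps_1\vartheta$ on $[t_j-n-1,t_j]\times\overline{E'}$, we get $\varphi\ge c_*:=\eps_1\vartheta/2$ there, for large $j$. Along a sequence given by Brown's lemma, these sets overlap. So for every $\ell>0$ there are arbitrarily large $t_*$ such that
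\begin{equation}\label{tube}
\varphi\ge c_*\qquad\text{on }[t_*-\ell,t_*+\ell]\times\overline{E'},
\end{equation}
and $c_*$ does not depend on $\ell$.

\smallskip
{\it Spheres.} There is a smooth function $Z$ on $S\setminus E'$ with $Z\ge1$, $|\nabla Z|\ge1$ and $\Delta_SZ\ge1$. Indeed, a coordinate $\zeta$ of the stereographic projection from the center of $E'$ has no critical point, and we may take a large multiple of $e^{A'\zeta}$ with $A'$ large. Let $Z_*=\max Z$. Fix $\eps_2>0$ such that $\eps_2Z_*\le c_*$ and $\eps_2|b||\nabla Z|^2\le1/2$, and consider
$$
\chi=\eps_2\Big(Z(\theta)-Z_*\frac{(t-t_*)^2}{\ell^2}\Big)\quad\text{on}\quad[t_*-\ell,t_*+\ell]\times(S\setminus E').
$$
As $\ell\to\infty$, $\chi_t$ and $\chi_{tt}$ tend to zero uniformly. So we can fix $\ell$ such that \eqref{test} holds throughout this set. Take $t_*$ as in \eqref{tube}. On the lateral boundary we have $\varphi\ge\chi$. At the two ends, $\chi\le0$ and $\varphi\ge-o(1)$ as $t_*\to\infty$. By Lemma \ref{ltouch}, $\varphi(t_*,\cdot)\ge\eps_2-o(1)$ on $S\setminus E'$. The same holds on $E'$ by \eqref{tube}. This contradicts \eqref{minphi}. \qed

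\subsection{The level as a variable}\label{sslevel}
Since $m(t)=M(t-\omega(t))$ and $\omega$ is nonincreasing, we have $m'(t)\ge M'(t-\omega(t))>0$ for large $t$. Let $t_m$ be the inverse of $m$. For $s$ in some interval $[s_1,\beta)$, define
\begin{equation}\label{pq}
p(s)=M'(t_M(s)),\qquad q(s)=m'(t_m(s)),\qquad\delta(s)=t_m(s)-t_M(s).
\end{equation}
Then
\begin{equation}\label{order}
q\ge p>0,\qquad\delta\text{ is nonincreasing},\qquad\lim_{s\to\beta}\delta(s)=0 .
\end{equation}
As in \eqref{subM}, we have $m''+bm'\le a(t)f(m)$. The maps $t_M$ and $t_m$ are locally bi-Lipschitz. The singular part of $dp$ is nonnegative, and that of $dq$ is nonpositive. So, in the sense of measures,
\begin{equation}\label{system}
\begin{gathered}
\tfrac12d(p^2)\ge\big(a(t_M)f-bp\big)\,ds,\qquad\tfrac12d(q^2)\le\big(a(t_m)f-bq\big)\,ds,\\
d\delta=\Big(\frac1q-\frac1p\Big)ds .
\end{gathered}
\end{equation}
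It follows that
$$
d(q^2-p^2)\le2b_-(q-p)\,ds\le b_-(q^2-p^2)\,dt_M,
$$
and Gronwall's lemma gives
\begin{equation}\label{gron}
0\le q^2-p^2\le Ce^{b_-t_M}.
\end{equation}
Set $\Omega(\tau)=\delta(M(\tau))$. Then $\Omega$ is nonincreasing, tends to zero, and satisfies $m(\tau+\Omega(\tau))=M(\tau)$. Since $1/p-1/q\le(q^2-p^2)/(2p^3)$, we obtain
\begin{equation}\label{decay}
\Omega(\tau)\le C\int_\tau^\infty\frac{e^{b_-t}}{M'(t)^2}\,dt ,
\end{equation}
where the right-hand side may be infinite.

\section{Radial symmetry}\label{ssym}

In this section $u$ is a nonconstant solution as in Theorem \ref{tsym} or Remark \ref{rsym}. Thus $t=\log|x|$ and $b\ge0$. Since $u$ is subharmonic, $M(t)$ is its maximum on the ball $|x|\le e^t$.

\begin{proposition}\label{pstar}
There are levels $s_*<\beta$, arbitrarily close to $\beta$, such that $x\cdot\nabla u>0$ on $\{u=s_*\}$.
\end{proposition}

\begin{proof}
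If $\Omega$ vanishes somewhere, then $u=M(t)$ for large $t$, and the claim follows from \eqref{flux}. So let $\Omega>0$. The function $P=\log(e^{bt}M')$ is nondecreasing. Fix a small $\eps>0$, depending only on $D$.

\step1 There are arbitrarily large $\tau$ such that
\begin{equation}\label{borel}
P(\tau+\ell)-P(\tau)\le\eps,\qquad\text{where }\ell=\Omega(\tau)/\eps .
\end{equation}

We argue as in Borel's growth lemma. Suppose that \eqref{borel} fails for all $\tau\ge\tau_0$, and put $\tau_{j+1}=\tau_j+\Omega(\tau_j)/\eps$. Then $P(\tau_j)\ge P(\tau_0)+j\eps$, so $\tau_j\to\infty$. Since $\Omega\to0$, we have $\tau_j=o(j)$. Hence $M'=e^{P-bt}\ge ce^{j\eps/2}$ on $[\tau_j,\tau_{j+1}]$. By \eqref{decay}, $\Omega(\tau_j)\le Ce^{-j\eps}$. So $(\tau_j)$ is bounded, a contradiction.

\step2 Choice of the level. Take $\tau$ as in Step 1, so large that $\ell\le\eps$, and let $p_0=M'(\tau)$. The constants below depend only on $D$. By \eqref{borel}, $M'=p_0(1+O(\eps))$ on $[\tau,\tau+\ell]$. Since $\Omega\le\eps\ell$ on $[\tau,\infty)$, we have $M(t-\eps\ell)\le u\le M(t)$ for $t\ge\tau+\eps\ell$. Therefore
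\begin{equation}\label{flat}
\hat u:=\frac{u-M(\tau)}{p_0\ell}=\frac{t-\tau}\ell+O(\eps)\qquad\text{for }\tau+\eps\ell\le t\le\tau+\ell .
\end{equation}
Let $\hat g(\sigma)=(\ell/p_0)\,g(M(\tau)+p_0\ell\sigma)$ for $\sigma\in J=[0,7/8]$. By \eqref{key} and \eqref{borel}, $\int_\tau^{\tau+\ell}g(M)\,dt\le p_0(e^\eps-1)$. Hence
$$
\int_J\hat g\le p_0^{-2}\int_\tau^{\tau+\ell}g(M)M'\,dt\le C\eps .
$$
By the weak type inequality for the Hardy--Littlewood maximal function, there is $\sigma_0\in[2/5,3/5]$ such that
\begin{equation}\label{HL}
\Big|\int_{\sigma_0}^\sigma\hat g\Big|\le C\eps|\sigma-\sigma_0|\qquad\text{for all }\sigma\in J .
\end{equation}
We set $s_*=M(\tau)+p_0\ell\sigma_0$.

\step3 The gradient. Let $u(x_*)=s_*$. Then $t_M(s_*)\le t(x_*)\le t_M(s_*)+\eps\ell$, so $t(x_*)=\tau+\ell(\sigma_0+O(\eps))$. Put $e=x_*/|x_*|$ and
$$
U(y)=4\,\hat u\big(x_*+\tfrac14\ell|x_*|\,y\big),\qquad|y|\le1 .
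$$
At the point corresponding to $y$, we have $t=t(x_*)+\frac\ell4\,e\cdot y+O(\ell^2)$. By \eqref{flat}, $U/4$ takes its values in $J$ and $U(y)=U(0)+e\cdot y+O(\eps)$. By \eqref{key}, $0\le\Delta U\le\hat g(U/4)$. In view of \eqref{HL}, Lemma \ref{Aflat} gives $|\nabla U(0)-e|\le C\eps$. For $\eps$ small, this shows that $x_*\cdot\nabla u(x_*)>0$.
\end{proof}

The next lemma replaces the maximum principle at infinity. Fix $R_0$ such that, for $|x|\ge R_0$, the functions $r^2\rho$ and $\omega$ are nonincreasing and $m$ is increasing.

\begin{lemma}\label{lslide}
Let $O\subset\{|x|>R_0\}$ be open, and let $\mathcal I$ be an isometry of $\R^D$ with $|\mathcal Ix|\ge|x|$ in $O$. If the inequality
\begin{equation}\label{slide}
u(\mu\,\mathcal Ix)>u(x)
\end{equation}
holds on $\partial O$ for all $\mu>1$, then it holds in $\overline O$ for all $\mu>1$.
\end{lemma}

\begin{proof}
For $\mu>1$, the function $u_\mu(x)=u(\mu\,\mathcal Ix)$ satisfies
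$$
\Delta u_\mu=\mu^2\rho(\mu|\mathcal Ix|)f(u_\mu)\le\rho(|\mathcal Ix|)f(u_\mu)\le\rho(|x|)f(u_\mu)\qquad\text{in }O .
$$
If $x\in\overline O$ and $\log\mu>\omega(t)$, where $t=\log|x|$, then
$$
u_\mu(x)\ge m(t+\log\mu)\ge M\big(t+\log\mu-\omega(t)\big)>M(t)\ge u(x).
$$
So \eqref{slide} holds in $\overline O$ for large $\mu$. Since $\omega\to0$, it also holds for large $|x|$, locally uniformly in $\mu>1$. By compactness, the set of $\mu\in(1,\infty)$ for which \eqref{slide} holds in $\overline O$ is open.

This set is also closed in $(1,\infty)$. Indeed, at a limit point, $w=u_\mu-u\ge0$ satisfies $\Delta w\le c(x)w$ in $O$ with $c$ locally bounded, and $w>0$ on the nonempty boundary of each component of $O$. So $w>0$ by the strong maximum principle.
\end{proof}

\subsection{Proof of Theorem \ref{tsym} and Remark \ref{rsym}}
Take $s_*>M(\log R_0)$ as in Proposition \ref{pstar}. Each ray from the origin meets $\{u=s_*\}$ exactly once, and $u>s_*$ beyond that point. So Lemma \ref{lslide} applies with $O=\{u>s_*\}$ and $\mathcal I$ the identity. Hence there is $R>R_0$ such that
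\begin{equation}\label{mono}
u(\mu x)>u(x)\qquad\text{for }|x|\ge R,\ \mu>1 .
\end{equation}

For $\lambda>0$, let $\Sigma_\lambda=\{x_1<\lambda\}$, let $x^\lambda$ be the reflection of $x$ in $\partial\Sigma_\lambda$, and put $w_\lambda(x)=u(x^\lambda)-u(x)$. Note that $|x^\lambda|>|x|$ in $\Sigma_\lambda$. We claim that
\begin{equation}\label{reduce}
w_\lambda\ge0\ \text{ in }\Sigma_\lambda\cap\overline{B_R}\quad\Longrightarrow\quad w_\lambda\ge0\ \text{ in }\Sigma_\lambda .
\end{equation}
Indeed, on the boundary of $O=\Sigma_\lambda\setminus\overline{B_R}$ we have $u(\mu x^\lambda)>u(x^\lambda)\ge u(x)$ for all $\mu>1$, by \eqref{mono}. We apply Lemma \ref{lslide} and let $\mu\to1$.

Let $\mathcal L$ be the set of $\lambda>0$ such that $w_\lambda\ge0$ in $\Sigma_\lambda$. It is closed in $(0,\infty)$. Since $m\to\beta>M(\log R)$, it contains all large $\lambda$, by \eqref{reduce}. We show that it is open. For $\lambda\in\mathcal L$,
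$$
\Delta w_\lambda-c(x)w_\lambda=\big(\rho(|x^\lambda|)-\rho(|x|)\big)f(u(x^\lambda))\le0\qquad\text{in }\Sigma_\lambda,
$$
with $c$ locally bounded. Suppose that $w_\lambda\equiv0$. If $\rho$ is strictly decreasing, then $f(u)\equiv0$, and $u$ is constant by Liouville's theorem. In the setting of Remark \ref{rsym}, $\rho$ is strictly decreasing near infinity by $(M_2)$. Then $f(u)=0$ near infinity, and $f$ vanishes on an interval by \eqref{flux}. Both conclusions are excluded.

By the strong maximum principle and Hopf's lemma, it follows that $w_\lambda>0$ in $\Sigma_\lambda$ and $\partial_1u>0$ on $\partial\Sigma_\lambda$. So the function
$$
\frac{w_\lambda(x)}{\lambda-x_1}=2\int_0^1\partial_1u\big(x+\sigma(x^\lambda-x)\big)\,d\sigma ,
$$
which is continuous in $(x,\lambda)$, is positive on $\overline{\Sigma_\lambda}\cap\overline{B_R}$. The same is then true for nearby values of $\lambda$, and these belong to $\mathcal L$ by \eqref{reduce}.

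Thus $\mathcal L=(0,\infty)$. Letting $\lambda\to0$, we get $u(-x_1,x')\ge u(x_1,x')$ for $x_1<0$. Since the direction of the $x_1$-axis is arbitrary, $u$ is symmetric about every hyperplane through the origin. \qed

\section{Asymptotic uniqueness and isolated singularities}\label{suniq}

The definitions \eqref{pq} and the inequalities \eqref{system} remain valid if $M$ is the spherical maximum of one unbounded solution and $m$ is the spherical minimum of another. We allow this in the next lemma.

\begin{lemma}\label{lstrict}
Let $b\ge0$, and let $e^{\kappa t}a(t)$ be nonincreasing for some $\kappa>0$. If \eqref{order} holds on $[s_1,\infty)$, then $M(t)-m(t)\to0$.
\end{lemma}

\begin{proof}
Let $A(s)=a(t_m(s))f(s)$. Since $a(t_M)\ge(1+\kappa\delta)a(t_m)$, \eqref{system} gives $d(q^2-p^2)\le-2\kappa\delta A\,ds$. As $q\ge p$, it follows that $\int^\infty\delta A<\infty$. We also have $d(q^2)\le2A\,ds$, and $\delta$ is nonincreasing. Hence
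$$
\delta(s)\sup_{[s_1,s]}q^2\le C .
$$
For $t$ large and $s=M(t)$, we obtain
$$
0\le M(t)-m(t)=m(t+\delta(s))-m(t)\le\delta(s)\sup_{[s_1,s]}q\le C\sqrt{\delta(s)},
$$
which tends to zero.
\end{proof}

\subsection{Proof of Theorem \ref{tuniq}}
Here $b>0$ and $\kappa=\alpha-2$. Let $M$ be the spherical maximum of $u_2$ and $m$ the spherical minimum of $u_1$. By symmetry, it suffices to show that $\limsup(M-m)\le0$. Let $A=a(t_m)f$ and $y=\log(p/q)$. The function $y$ is right-continuous and has no downward jumps. On $\{\delta>0\}$, \eqref{system} gives
\begin{equation}\label{dy}
dy\ge\frac A{q^2}\big(e^{\kappa\delta-2y}-1\big)\,ds+b\,d\delta,\qquad d\delta=(e^y-1)\,dt_M .
\end{equation}

\step1 We have $y\le0$ wherever $\delta>0$.

Suppose that $\delta_0=\delta(s_0)>0$ and $y(s_0)>0$. Set
$$
y_0=\min\{y(s_0),\kappa\delta_0/2\},\qquad c=\min\{b,\kappa/2\},\qquad z=y-y_0-c(\delta-\delta_0).
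$$
Let $[s_0,s_2)$ be the largest interval on which $y>0$. On this interval $\delta$ is increasing. Wherever $z<0$ we have $2y<\kappa\delta$, and so $dz\ge0$ by \eqref{dy}. Since $z(s_0)\ge0$ and $z$ has no downward jumps, $z\ge0$ on $[s_0,s_2)$. In particular $y\ge y_0$ there, which forces $s_2=\infty$. The second relation in \eqref{dy} now gives
$$
t_M(s)-t_M(s_0)\le\int_0^\infty\frac{d\xi}{e^{y_0+c\xi}-1}<\infty\qquad\text{for all $s\ge s_0$.}
$$
This is absurd, since $t_M\to\infty$.

\step2 Conclusion. By Step 1, $\max(\delta,0)$ is nonincreasing. If it vanishes eventually, then $M\le m$ for large $t$, and we are done. Otherwise $\delta>0$ and $q\ge p$ throughout, and $\delta$ decreases to a limit $\delta_\infty\ge0$. Since $y\le0$, \eqref{dy} gives
$$
d(y-b\delta)\ge\kappa\delta_\infty Aq^{-2}\,ds ,
$$
and $y-b\delta\le0$. If $\delta_\infty>0$, it follows that $Aq^{-2}$ is integrable. By \eqref{system}, $d\log(e^{bt_m}q)\le Aq^{-2}ds$. So $m'\le Ce^{-bt}$, which contradicts $m\to\infty$. Hence $\delta_\infty=0$, and Lemma \ref{lstrict} applies. \qed

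\subsection{Proof of Theorem \ref{tsing}}
We are in case (U), with $b=2-D$ and $a=Ce^{-2t}$, and \eqref{order} holds. If $D=2$, Lemma \ref{lstrict} gives $M-m\to0$.

Let $D\ge3$. By \eqref{flux}, $M'(t)\ge e^{|b|(t-\tau)}M'(\tau)$ for $t\ge\tau\ge0$. So \eqref{decay} gives
$$
\Omega(\tau)\le Ce^{|b|\tau}/M'(\tau)^2,
$$
and \eqref{gron} gives $q\le CM'(\tau)$ on $[s_1,M(\tau)]$. Therefore, for large $\tau$,
$$
M(\tau)-m(\tau)=m(\tau+\Omega(\tau))-m(\tau)\le\frac C{e^{b\tau}M'(\tau)}.
$$
In every dimension, $e^{bt}M'$ increases to a limit in $(0,\infty]$. By integration, $M/\Phi$ has a limit $\gamma\in(0,\infty]$, which is infinite exactly when the former limit is. The theorem follows. \qed

\section{Symmetry breaking}\label{sbreak}

We prove Theorem \ref{tbreak}. The idea is to start from a sublinear equation, and to make $f$ rise and $\rho$ drop steeply in sparse layers that correspond to each other. This changes the growth of $f$ and the decay of $\rho$, but has little effect on the linearized equation.

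\step1 The data. Let $\sigma=2-\alpha$ and $Q(\xi)=\xi(\xi+D-2)$. For $\gamma>4$, put $B=Q(\gamma)$, $k=1-\sigma/\gamma$ and
$$
\nu=\gamma-\tfrac23\sigma,\qquad\mu_0=\gamma-\tfrac25\sigma,\qquad\mu=\gamma-\tfrac13\sigma .
$$
Thus $0<\nu<\mu_0<\mu<\gamma$ and $2\mu-\gamma=\nu$. As $\gamma\to\infty$, we have $kB=B-\sigma\gamma+O(1)$, and $Q(\gamma-c\sigma)=B-2c\sigma\gamma+O(1)$ for fixed $c$. So we can fix $\gamma$ such that
\begin{equation}\label{expo}
Q(\nu)<kB,\qquad kB+D<Q(\mu_0).
\end{equation}
The function $U=\jx^\gamma$ solves $\Delta U=f_0(U)$, where
$$
f_0(s)=Bs^{1-2/\gamma}-\gamma(\gamma-2)s^{1-4/\gamma}.
$$
Both $f_0$ and $f_0'$ are positive on $[1,\infty)$.

Let $n$ be a large integer. Choose a smooth function $H$ on $\R$ whose derivative is $n$-periodic, vanishes outside $\bigcup_j[jn,jn+1]$, has mean value $\gamma(p-k)$, and satisfies $0\le H'\le2\gamma(p-k)n$. Define
$$
f(s)=f_0(s)\,s^{\alpha/\gamma}e^{H(\gamma^{-1}\log s)}\quad(s\ge1),\qquad\rho(x)=\jx^{-\alpha}e^{-H(\log\jx)},
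$$
and extend $f$ to a smooth increasing function on $[0,\infty)$ with $f(0)=0$. Then $f$ and $\rho$ have the stated properties, with $A=2+\gamma(p-1)$, and $\Delta U=\rho f(U)$. The linearized equation has the potential
$$
V=\rho f'(U)=V_0+\frac{f_0(U)}{\gamma U}H'(\log\jx),\qquad V_0=f_0'(U)+\frac{\alpha f_0(U)}{\gamma U}.
$$
Here $V_0>0$, $|x|^2V_0\to kB$ at infinity, and $f_0(U)/U\le B\jx^{-2}$.

\step2 The linearized equation. By \eqref{expo}, if $C_0$ is large, the function $\phi=\jx^\nu+C_0$ satisfies
\begin{equation}\label{phi}
V\phi-\Delta\phi\ge c\jx^{\nu-2}\qquad\text{in $\R^D$, for some $c>0$.}
\end{equation}
Let $w$ solve $w''+\frac{D+1}rw'=Vw$ with $w(0)=1$ and $w'(0)=0$. Then $w$ is positive and increasing, and $h(x)=x_1w(|x|)$ solves $\Delta h=Vh$. We claim that, for $n$ large,
\begin{equation}\label{hgrowth}
|h|\le C\jx^\mu .
\end{equation}

With $t=\log r$, the function $y=\frac d{dt}\log(rw)$ satisfies $y'=r^2V+D-1-Q(y)$. Let $z=\max(y-\mu_0,0)$. By \eqref{expo}, for almost every large $t$,
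$$
z'\le-z^2+C_1n\,\mathbf 1_J(t),\qquad J=\bigcup_j[jn-1,jn+1],
$$
where $C_1$ does not depend on $n$. Hence $z\le2\sqrt{C_1n}$ for large $t$, and $z(t)\le1/(t-jn-1)$ on $(jn+1,jn+n-1)$ for large $j$. The integral of $z$ over $[jn-1,jn+n-1]$ is therefore at most $6\sqrt{C_1n}+\log n$. We fix $n$ such that this is less than $(\mu-\mu_0)n$. Then $\log(rw)\le\mu t+C$ for $t\ge0$, which is \eqref{hgrowth}.

\step3 The solution. For small $\eps>0$, let
$$
u_\pm=U+\eps h\pm\eps^{3/2}\phi .
$$
We have $|u_\pm-U|\le C\eps\jx^\mu\le U/2$, and $|f''(s)|\le Cf(U)/U^2$ for $U/2\le s\le2U$. By Taylor's formula,
$$
\Delta u_\pm-\rho f(u_\pm)=\mp\eps^{3/2}(V\phi-\Delta\phi)+O\big(\eps^2\jx^{2\mu-\gamma-2}\big).
$$
Since $2\mu-\gamma=\nu$, \eqref{phi} shows that $u_+$ is a supersolution and $u_-<u_+$ is a subsolution, for $\eps$ small. The method of sub and supersolutions on expanding balls, together with interior estimates, gives an entire solution $u$ with $u_-\le u\le u_+$. It is an ELS, and
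$$
u(e_1)-u(-e_1)\ge2\eps w(1)-C\eps^{3/2}>0
$$
for $\eps$ small. So $u$ is not radial about the origin. It is not radial about another point either, because $\Delta u/f(u)=\rho$ attains its maximum only at the origin. \qed

\appendix

\section{Local estimates}

Throughout, $D\ge2$ and $K=5D$, the function $g\ge0$ is continuous, and $G(s)=\int_0^sg$. The first lemma is a form of the two-point argument of \cite{il}.

\begin{lemma}\label{Atwo}
Let $\eps>0$, and let $w_1,w_2\in C^2(\overline{B_1})$ satisfy $w_1\le w_2$ and $\max w_1-\min w_2\le\eps$. Assume that $\Delta w_1\ge-\eps$, and that $\Delta w_2\le\eps$ at every point where $\eps\le|\nabla w_2|\le K\eps$. Then
$$
w_1(0)-w_2(y)\le K\eps|y|\qquad\text{for }|y|\le1/2 .
$$
\end{lemma}

\begin{proof}
Let $\psi(d)=d-d^2/4$. It suffices to show that
$$
Z(x,y)=w_1(x)-w_2(y)-K\eps\,\psi(|x-y|)-4\eps|x|^2
$$
is nonpositive on $\{|x|\le1/2,\ |x-y|\le1/2\}$. It is nonpositive on the boundary of this set and on the diagonal. At a positive maximum, we would thus have $x\ne y$ and $|\nabla w_2(y)|=K\eps\psi'(|x-y|)\in[\eps,K\eps]$.

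Let $e_1,\dots,e_D$ be an orthonormal basis with $e_1$ parallel to $x-y$. We add the second derivatives of $Z$ in the directions $(e_1,-e_1)$ and $(e_i,e_i)$, $i\ge2$. This gives
$$
0\ge\Delta w_1(x)-\Delta w_2(y)+2K\eps-8D\eps\ge(2D-2)\eps ,
$$
a contradiction.
\end{proof}

\begin{lemma}\label{Alip}
Let $N>0$ and $u\in C^2(\overline{B_R})$, with $0\le u\le N$ and $-N/R^2\le\Delta u\le g(u)$. For every $\kappa\ge N/R$,
$$
u(0)-u(y)\le K\kappa|y|+NG(N)/\kappa^2\qquad\text{for }|y|\le R/2 .
$$
\end{lemma}

\begin{proof}
Let $\Theta(s)=N-\int_s^Ne^{-G(\xi)/\kappa^2}d\xi$. On $[0,N]$ we have $s\le\Theta(s)\le s+NG(N)/\kappa^2$ and $0<\Theta'\le1$. Where $|\nabla\Theta(u)|\ge\kappa$, we have $|\nabla u|\ge\kappa$, and so
$$
\Delta\Theta(u)=\Theta'(u)\big(\Delta u-g(u)|\nabla u|^2/\kappa^2\big)\le0 .
$$
Apply Lemma \ref{Atwo} to $w_1=u(R\,\cdot)$ and $w_2=\Theta(w_1)$, with $\eps=\kappa R$.
\end{proof}

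\begin{lemma}\label{Aflat}
There are $\eps_0,C>0$, depending only on $D$, with the following property. Let $0<\eps\le\eps_0$ and $|e|=1$, and let $U\in C^2(\overline{B_1})$ satisfy
$$
0\le\Delta U\le g(U),\qquad|U(y)-U(0)-e\cdot y|\le\eps .
$$
If $\big|\int_{U(0)}^sg\big|\le\eps|s-U(0)|$ for all $s$ in the range of $U$, then $|\nabla U(0)-e|\le C\eps$.
\end{lemma}

\begin{proof}
We may assume that $U(0)=0$, so that $|U|\le2$. On the range of $U$, let
$$
\Theta(s)=s+8\eps s^2-16\int_0^sG .
$$
Then $\Theta(s)\ge s$, $|\Theta'-1|\le32\eps$ and $\Theta''=16(\eps-g)$. Put $w_1=U-e\cdot y$ and $w_2=\Theta(U)-e\cdot y$. If $\eps_0$ is small, then at a point where $|\nabla w_2|\le64K\eps$ we have $1/2\le|\nabla U|\le2$, and so
$$
\Delta w_2=\Theta'\Delta U+\Theta''|\nabla U|^2\le2g(U)+64\eps-4g(U)\le64\eps .
$$
Lemma \ref{Atwo} applies with $64\eps$ in place of $\eps$. Since $w_1(0)=w_2(0)$, it gives $|\nabla w_2(0)|\le64K\eps$. Finally, $\nabla w_2(0)=\nabla U(0)-e$.
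\end{proof}

\begin{lemma}\label{Adouble}
Let $u\in C^2(\overline{B_{3r}})$ be positive, with $\Delta u\le g(u)$. Let $s$ and $\sigma$ be the minima of $u$ on $\overline{B_{2r}}$ and $\overline{B_r}$, respectively. Then
$$
\int_s^\sigma\frac{d\xi}{\sqrt{G(\xi)}+\xi/r}\le2(D+1)r .
$$
\end{lemma}

\begin{proof}
Suppose not. Let $P(\xi)=\sqrt{2G(\xi)+s^2/r^2}+D\xi/r$. For $\xi\ge s$ we have $P\le(D+1)(\sqrt G+\xi/r)$, so $\int_0^\sigma d\xi/P>2r$. Hence the solution of $\psi'=P(\psi)$, $\psi(0)=0$, stays below $\sigma$ on $[0,2r]$. It satisfies $\psi'\ge s/r$ and $\psi''\ge g(\psi)+D\psi'/r$.

For $r\le h\le3r$, consider $w_h(x)=\psi(h-|x|)$ on the annulus $r\le|x|\le h$. We have $\Delta w_h>g(w_h)$. Moreover $w_h<u$ on both boundary spheres, and in particular everywhere when $h=r$. If $w_h$ touched $u$ for a first value of $h$, it would do so at an interior point, where $\Delta w_h\le\Delta u\le g(w_h)$. This is impossible, so $u>w_{3r}$. Therefore $u>\psi(r)\ge s$ for $r\le|x|\le2r$. Also $u\ge\sigma>s$ on $B_r$. This contradicts the definition of $s$.
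\end{proof}

\begin{thebibliography}{99}

\bibitem{bn} H. Berestycki and L. Nirenberg, {\it On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat. {\bf 22} (1991), 1--37.

\bibitem{brown} T.C. Brown, {\it An interesting combinatorial method in the theory of locally finite semigroups}, Pacific J. Math. {\bf 36} (1971), 285--289.

\bibitem{cgs} L. Caffarelli, B. Gidas and J. Spruck, {\it Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth}, Comm. Pure Appl. Math. {\bf 42} (1989), 271--297.

\bibitem{cn} K.-S. Cheng and W.-M. Ni, {\it On the structure of the conformal scalar curvature equation on $\R^n$}, Indiana Univ. Math. J. {\bf 41} (1992), 261--278.

\bibitem{cdu} F.C. C\^{\i}rstea and Y. Du, {\it Asymptotic behavior of solutions of semilinear elliptic equations near an isolated singularity}, J. Funct. Anal. {\bf 250} (2007), 317--346.

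\bibitem{cd} O. Costin and L. Dupaigne, {\it Boundary blow-up solutions in the unit ball: asymptotics, uniqueness and symmetry}, J. Differential Equations {\bf 249} (2010), 931--964.

\bibitem{dggw} L. Dupaigne, M. Ghergu, O. Goubet and G. Warnault, {\it Entire large solutions for semilinear elliptic equations}, J. Differential Equations {\bf 253} (2012), 2224--2251. Statements are numbered as in the arXiv version.

\bibitem{ep} J. Engl\"ander and R.G. Pinsky, {\it On the construction and support properties of measure-valued diffusions on $D\subseteq\R^d$ with spatially dependent branching}, Ann. Probab. {\bf 27} (1999), 684--730.

\bibitem{gnn} B. Gidas, W.-M. Ni and L. Nirenberg, {\it Symmetry and related properties via the maximum principle}, Comm. Math. Phys. {\bf 68} (1979), 209--243.

\bibitem{gt} D. Gilbarg and N.S. Trudinger, {\it Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

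\bibitem{is} C. Imbert and L. Silvestre, {\it Estimates on elliptic equations that hold only where the gradient is large}, J. Eur. Math. Soc. {\bf 18} (2016), 1321--1338.

\bibitem{il} H. Ishii and P.-L. Lions, {\it Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations {\bf 83} (1990), 26--78.

\bibitem{julin} V. Julin, {\it Generalized Harnack inequality for semilinear elliptic equations}, J. Math. Pures Appl. {\bf 106} (2016), 877--904.

\bibitem{km} E. Kamalinejad and A. Moradifam, {\it Radial symmetry of large solutions of semilinear elliptic equations with convection}, arXiv:1207.3150.

\bibitem{ln} Y. Li and W.-M. Ni, {\it Radial symmetry of positive solutions of nonlinear elliptic equations in $\R^n$}, Comm. Partial Differential Equations {\bf 18} (1993), 1043--1054.

\bibitem{ni} W.-M. Ni, {\it On the elliptic equation $\Delta u+K(x)u^{(n+2)/(n-2)}=0$, its generalizations, and applications in geometry}, Indiana Univ. Math. J. {\bf 31} (1982), 493--529.

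\bibitem{pv} A. Porretta and L. V\'eron, {\it Symmetry of large solutions of nonlinear elliptic equations in a ball}, J. Funct. Anal. {\bf 236} (2006), 581--591.

\bibitem{rv} Y. Richard and L. V\'eron, {\it Isotropic singularities of solutions of nonlinear elliptic inequalities}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 6} (1989), 37--72.

\bibitem{ss} B. Sirakov and A. Sobral, {\it Keller--Osserman and Harnack type results for nonlinear elliptic PDE with unbounded ingredients}, arXiv:2510.23834.

\bibitem{t1} S.D. Taliaferro, {\it Are solutions of almost radial nonlinear elliptic equations almost radial?}, Comm. Partial Differential Equations {\bf 20} (1995), 2057--2092.

\bibitem{t2} S.D. Taliaferro, {\it Radial symmetry of large solutions of nonlinear elliptic equations}, Proc. Amer. Math. Soc. {\bf 124} (1996), 447--455.

\bibitem{vv} J.L. V\'azquez and L. V\'eron, {\it Isolated singularities of some semilinear elliptic equations}, J. Differential Equations {\bf 60} (1985), 301--321.

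\bibitem{v} L. V\'eron, {\it Singular solutions of some nonlinear elliptic equations}, Nonlinear Anal. {\bf 5} (1981), 225--242.

\end{thebibliography}

\end{document}
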